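\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Optimal energy thresholds for $H$-surfaces]{Optimal energy thresholds for convexity and uniformity of $H$-surfaces in $\RR^3$ with Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H:\RR^3\to\RR$ be bounded by $\Lambda_0$, with Lipschitz constant at most $\Lambda_1$. We determine, for every $\Lambda_0$ and $\Lambda_1$, the optimal bound on the Dirichlet energy under which the $H$-surface system on the disk has at most one solution with given boundary values, and under which its functional satisfies a convexity estimate. No primitive of $H\cdot\mathrm{vol}_{\RR^3}$ is needed. We also prove a sharp inequality between the energies of a solution and of its harmonic extension. It shows that the Dirichlet problem is solvable whenever $\Lambda_0^2D(u_0)\le\pi$, and $\pi$ is best possible.

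For the $H$-surface flow with initial map in $W^{1,2}$, we obtain uniqueness, convexity at all times, and uniform convergence at an exponential rate, below an explicit energy threshold. That threshold is optimal when $\Lambda_1\ge3\Lambda_0^2$, and is always within a factor $5/3$ of optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bB$ be the open unit disk in $\RR^2$, and let $H:\RR^3\to\RR$ be bounded. Disks of prescribed mean curvature $H$ are parametrized by the conformal solutions of the \emph{$H$-surface system}
\begin{equation}\label{eq:H}
\Delta u=2H(u)\,u_{x^1}\times u_{x^2}\quad\text{on }\bB.
\end{equation}
We study \eqref{eq:H} under the Dirichlet condition $u-u_0\in W^{1,2}_0(\bB;\RR^3)$. Solutions are understood in the weak sense and lie in $W^{1,2}$. They are the critical points of
\[
E_H(u,u_0)=D(u)+V_H(u,u_0),\qquad D(u)=\frac12\int_\bB|\nabla u|^2\,dx,
\]
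where $V_H$ is the enclosed volume weighted by $2H$. This functional is in general unbounded below, and the Dirichlet problem may have several solutions \cite{BC} or none \cite{Heinz}.

The situation is better when the energy is small. For constant $H$, Wente \cite{Wente} proved convexity and uniqueness in this regime. Steffen \cite{Steffen1,Steffen2} obtained a solution whenever $\|H\|_\infty^2D(u_0)\le2\pi/3$. Recently, Cheng, Lin and Zhou \cite{CLZ} established uniqueness, an energy convexity estimate in the spirit of Colding--Minicozzi \cite{CM}, and uniform convergence of the associated heat flow, all for non-constant $H$. Each of their three theorems requires the energy to lie below an unspecified small constant. Their convexity theorem also requires a vector field $Q$ with $\operatorname{div}Q=2H$ and with $DQ$ and $D^2Q$ bounded.

In this paper we remove the hypothesis on $Q$ and determine how large the energy may be. For $\Lambda_0>0$ and $\Lambda_1\ge0$, let $\cH(\Lambda_0,\Lambda_1)$ be the class of functions $H$ with $|H|\le\Lambda_0$ and Lipschitz constant at most $\Lambda_1$. For $0<A\le2\pi$, let $\lambda(A)$ be the first Dirichlet eigenvalue of a cap of area $A$ in the unit sphere. It decreases continuously and strictly from $\infty$ to $\lambda(2\pi)=2$. Define $A_*$ and $a_*$ by
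\begin{equation}\label{eq:thresholds}
\lambda(\Lambda_0^2A_*)=2+\frac{2\Lambda_1}{\Lambda_0^2},\qquad a_*=A_*\Big(1-\frac{\Lambda_0^2A_*}{4\pi}\Big).
\end{equation}
Thus $A_*$ is the area of a certain cap on the sphere of radius $1/\Lambda_0$, and $a_*$ is the area of the flat disk with the same boundary. We will see in Remark~\ref{rmk:numbers} that
\begin{equation}\label{eq:explicit}
A_*\ge\frac{2\pi}{\Lambda_0^2+\Lambda_1},\qquad a_*\ge\frac{\pi}{\Lambda_0^2+\Lambda_1},
\end{equation}
with equality when $\Lambda_1=0$. Our first two results improve \cite[Theorems 1.1 and 1.3]{CLZ}.

\begin{thm}\label{thm:unique}
Let $H\in\cH(\Lambda_0,\Lambda_1)$. Two solutions $u,v$ of \eqref{eq:H} with the same boundary values and with $D(u),D(v)\le A_*$ coincide.

For every $A>A_*$, there is a smooth $H\in\cH(\Lambda_0,\Lambda_1)$ admitting two distinct solutions with the same boundary values, both of energy less than $A$.
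\end{thm}

\begin{thm}\label{thm:convex}
For every $A<A_*$ there is $c=c(A,\Lambda_0,\Lambda_1)>0$ with the following property. If $H\in\cH(\Lambda_0,\Lambda_1)$ and $u$ solves \eqref{eq:H} with $D(u)\le A$, then
\begin{equation}\label{eq:convex}
c\int_\bB|\nabla v-\nabla u|^2\,dx\le D(v)-D(u)+V_H(v,u)
\end{equation}
for all $v\in u+W_0^{1,2}(\bB;\RR^3)$ with $D(v)\le A$. For $A$ small enough one can take $c=\frac14$. For $A>A_*$ the statement is false for every $c>0$.
\end{thm}

The starting point for both theorems is that the metric $\frac12|\nabla u|^2|dx|^2$ has Gauss curvature at most $\Lambda_0^2$, whether or not $u$ is conformal. Bol's isoperimetric inequality then gives a sharp eigenvalue bound, which takes the place of the small-energy gradient estimate used in \cite{CLZ}. Such bounds go back to Bandle \cite{Bandle}. They were applied to the stability of minimal surfaces by Barbosa--do Carmo \cite{BdC}, and to surfaces of constant mean curvature by Ruchert \cite{Ruchert}; see also \cite{LM}. To avoid the primitive $Q$, we truncate $v-u$ and control the remaining volume by the isoperimetric inequality. This proves \eqref{eq:convex} for $v$ near $u$, and a minimization argument extends it to all $v$.

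Our next result compares a solution with the harmonic map having the same boundary values. We write $h_u$ for the harmonic extension of $u|_{\partial\bB}$, so that $D(h_u)\le D(u)$.

\begin{thm}\label{thm:exist}
Suppose $|H|\le\Lambda_0$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $H$ is Lipschitz, every solution of \eqref{eq:H} with $\Lambda_0^2D(u)\le2\pi$ satisfies
\begin{equation}\label{eq:gap}
D(h_u)\ge D(u)\Big(1-\frac{\Lambda_0^2D(u)}{4\pi}\Big).
\end{equation}
\item If $H$ is continuous, $h=h_{u_0}$, and $\Lambda_0^2D(h)\le\pi$, then \eqref{eq:H} has a solution $v\in u_0+W^{1,2}_0$ with
\[
D(v)\le\frac{2\pi}{\Lambda_0^2}\Big(1-\sqrt{1-\Lambda_0^2D(h)/\pi}\Big)\le2D(h).
\]
\end{enumerate}
Spherical caps give equality in \eqref{eq:gap}, and the constant $\pi$ in (b) cannot be increased.
\end{thm}

Part (b) replaces Steffen's constant $2\pi/3$ by the optimal one for the Dirichlet problem. We make no claim about the Plateau problem. The proof of (a) is modelled on the fact that a spherical cap and the flat disk spanning it are related by an inversion. We construct a substitute for the conformal factor of this inversion by solving a scalar equation, and estimate it through its level sets. A level-set method was used by Topping \cite{Topping} for the sharp form of Wente's $L^\infty$ estimate.

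We now turn to the \emph{$H$-surface flow}
\begin{equation}\label{eq:flow}
u_t-\Delta u=-2H(u)\,u_{x^1}\times u_{x^2}\ \text{ on }\bB\times(0,\infty),\qquad u(0)=u_0,\qquad u(t)-u_0\in W^{1,2}_0,
\end{equation}
where $u(t)=u(\cdot,t)$. As in \cite{CLZ}, a weak solution lies in $W^{1,2}(\bB\times(0,T))$ for all $T$, satisfies the equation in distributions, takes the initial value in $L^2$, and satisfies the boundary condition for a.e.\ $t$. Under Steffen's condition, B\"ogelein, Duzaar and Scheven \cite{BDS} constructed global weak solutions that converge weakly along a sequence of times. Uniqueness and uniform convergence for small energy are proved in \cite[Theorem 1.5]{CLZ}, following work of Wang \cite{Wang} and Lin \cite{Lin} on the harmonic map flow.

\begin{thm}\label{thm:flow}
Let $H\in\cH(\Lambda_0,\Lambda_1)$ and $a<a_*$. Suppose $u_0\in W^{1,2}(\bB;\RR^3)$ and $h=h_{u_0}$ satisfy
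\[
D(h)\le a,\qquad\Lambda_0^2D(u_0)\le\frac{3\pi}5.
\]
Then \eqref{eq:flow} has exactly one weak solution with $\Lambda_0^2D(u(t))\le2\pi$ for a.e.\ $t$. It has the following properties, where $c,C>0$ depend only on $a,\Lambda_0,\Lambda_1$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item We have $u\in C^0([0,\infty);W^{1,2})$, $u_t\in L^2(\bB\times(0,\infty))$, and $u\in C_\loc^{2+\gamma,1+\gamma/2}(\bB\times(0,\infty))$ for all $\gamma\in(0,1)$. The map $u-h$ extends continuously by zero to $\partial\bB\times(0,\infty)$.
\item For all $t\ge s\ge0$,
\[
c\int_\bB|\nabla u(s)-\nabla u(t)|^2\,dx\le E_H(u(s),u_0)-E_H(u(t),u_0).
\]
\item Let $v\in u_0+W_0^{1,2}$ be the unique solution of \eqref{eq:H} with $D(v)\le A_*$. Then $D(v)\le2D(h)$, $u(t)\to v$ in $C^2_\loc(\bB)$, and
\[
\|u(t)-v\|_{W^{1,2}(\bB)}+\|u(t)-v\|_{L^\infty(\bB)}\le C\exp(-ct)\quad\text{for }t\ge1.
\]
\end{enumerate}
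\end{thm}

If $u_0|_{\partial\bB}$ is continuous, then $h$ is continuous on $\overline\bB$, and so are $v$ and $u(t)$ for $t>0$.

\begin{rmk}\label{rmk:flow}
Theorem~\ref{thm:flow} applies whenever
\[
D(u_0)<\min\{a_*,\,3\pi/(5\Lambda_0^2)\}.
\]
Proposition~\ref{prop:sharpflow} shows that no threshold larger than $a_*$ works for the class $\cH(\Lambda_0,\Lambda_1)$. When $\Lambda_1\ge3\Lambda_0^2$ the minimum equals $a_*$, so the threshold is optimal. For smaller $\Lambda_1$ we have not proved optimality in general. Since $a_*\le\pi/\Lambda_0^2$, at most a factor $5/3$ is lost. The constant $3\pi/5$ is used only to keep $\Lambda_0^2D(u(t))$ below $2\pi$.
\end{rmk}

The proof of Theorem~\ref{thm:flow} has three parts.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Using \eqref{eq:gap} and a blow-up argument, we extend the sharp eigenvalue bound to maps that solve \eqref{eq:H} up to an error in $L^2$.
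\item For time slices of the flow this error is $u_t$, which is square integrable in space-time. Gronwall's inequality then gives a contraction estimate for weak solutions.
\item We construct a solution by time discretization, as in \cite{BDS}, and deduce its properties from the contraction estimate and a local form of \eqref{eq:convex}.
\end{enumerate}

Section~\ref{sec:prelim} collects facts about the enclosed volume. Section~\ref{sec:iso} proves Theorem~\ref{thm:exist}, and Section~\ref{sec:convex} proves Theorems~\ref{thm:unique} and~\ref{thm:convex}. Sections~\ref{sec:tension} and~\ref{sec:flow} treat the flow. All optimality statements are proved in Section~\ref{sec:sharp}. The appendix contains interior estimates.

\section{Preliminaries on the enclosed volume}\label{sec:prelim}

Replacing $u$ by $\Lambda_0u$ and $H$ by $\Lambda_0^{-1}H(\cdot/\Lambda_0)$, we assume from now on that $\Lambda_0=1$. We write $L=\Lambda_1$ and $\lambda_*=2+2L=\lambda(A_*)$. Unless stated otherwise, $H\in\cH(1,L)$, integrals are over $\bB$, and $\|\cdot\|$ is the norm of $L^2(\bB)$. Set
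\[
e(u)=\tfrac12|\nabla u|^2,\qquad J(u)=u_{x^1}\times u_{x^2},\qquad\tau(u)=\Delta u-2H(u)J(u),
\]
so that $|J(u)|\le e(u)$. We call the distribution $\tau(u)$ the \emph{tension} of $u$. With $u_0$ fixed, let
\[
E(v)=E_H(v,u_0),\qquad\cM=\{v\in u_0+W^{1,2}_0:D(v)\le2\pi\}.
\]
The inverse of $A\mapsto A(1-A/4\pi)$ on $[0,2\pi]$ is
\[
\cA(a)=2\pi\big(1-\sqrt{1-a/\pi}\big),\qquad0\le a\le\pi.
\]
It is increasing, with $\cA(a)\le2a$ and $\cA(a_*)=A_*$.

If $u,v\in W^{1,2}$ have the same trace, the difference of the $2$-currents they parametrize bounds a unique integer multiplicity $3$-current of finite mass. Its value on $2H\cdot\mathrm{vol}_{\RR^3}$ is $V_H(v,u)$. We use the following facts; see \cite{Steffen1}, \cite[Section 3]{DS} and \cite[Section 3]{BDS}. The volume is additive: $V_H(w,u)=V_H(w,v)+V_H(v,u)$. It satisfies the isoperimetric inequality
\begin{equation}\label{eq:iso}
|V_H(v,u)|\le\frac1{3\sqrt\pi}\Big(\int_{\{u\ne v\}}e(u)+e(v)\Big)^{3/2}.
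\end{equation}
Finally, for $z\in W^{1,2}_0\cap L^\infty$,
\begin{equation}\label{eq:homotopy}
V_H(u+z,u)=2\int_0^1\!\!\int H(u+sz)\,J(u+sz)\cdot z\,dx\,ds.
\end{equation}
Whenever $e(v)|w|$ is integrable, we put
\[
E'(v)w=\int\langle\nabla v,\nabla w\rangle+2H(v)J(v)\cdot w.
\]
Then $E(u+z)-E(u)=\int_0^1E'(u+sz)z\,ds$ for $z$ as above.

For $M>0$ define the truncation $T_Mw=\min\{1,M/|w|\}\,w$. It satisfies $|\nabla T_Mw|\le\min\{1,M/|w|\}|\nabla w|$. The next lemma is a version of Steffen's semicontinuity theorem \cite{Steffen1}.

\begin{lemm}\label{lem:lsc}
If $v_k\in\cM$ and $v_k\rightharpoonup v$ in $W^{1,2}$, then
\[
E(v_k)\ge E(v)+\tfrac12D(v_k-v)-o(1).
\]
If the convergence is strong, then $E(v_k)\to E(v)$.
\end{lemm}

\begin{proof}
Let $w_k=v_k-v$. Then $D(v_k)=D(v)+D(w_k)+o(1)$, so $D(w_k)\le2\pi+o(1)$. Choose $\delta_k\downarrow0$ with $\|w_k\|\le\delta_k^3$. By Fubini's theorem,
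\[
\int_0^\infty\!\!\int_{\{|w_k|>M\}}|\nabla T_Mw_k|^2\,dx\,\frac{dM}M\le D(w_k).
\]
Hence there is $M_k\in[\delta_k^2,\delta_k]$ such that $z_k=T_{M_k}w_k$ and $G_k=\{|w_k|>M_k\}$ satisfy $\int_{G_k}|\nabla z_k|^2\to0$. Also $|G_k|\le\delta_k^2\to0$. By \eqref{eq:homotopy}, $V_H(v+z_k,v)\to0$. By \eqref{eq:iso},
\[
|V_H(v_k,v+z_k)|\le\frac{(D(w_k)+o(1))^{3/2}}{3\sqrt\pi}\le\frac{\sqrt2}3D(w_k)+o(1).
\]
Both claims follow, since $\sqrt2/3<\frac12$.
\end{proof}

\begin{lemm}\label{lem:multiplier}
Suppose $D(h_{u_0})<A$, and let $v$ be a $W^{1,2}$-local minimizer of $E$ on $\{v\in u_0+W_0^{1,2}:D(v)\le A\}$. Then $(1+s)\Delta v=2H(v)J(v)$ for some $s\ge0$, and $s=0$ if $D(v)<A$.
\end{lemm}

\begin{proof}
For $z\in W_0^{1,2}\cap L^\infty$, the derivative of $t\mapsto E(v+tz)$ at $0$ is $E'(v)z$. This settles the case $D(v)<A$. If $D(v)=A$, then $v$ is not harmonic, so the linear functional $\ell(z)=\int\langle\nabla v,\nabla z\rangle$ is nonzero. As $E'(v)z\ge0$ whenever $\ell(z)<0$, we get $E'(v)=-s\ell$ with $s\ge0$.
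\end{proof}

\section{Isoperimetric estimates and existence}\label{sec:iso}

Throughout this section, $u$ is a non-constant solution of \eqref{eq:H} with $D(u)\le A\le2\pi$. All estimates are trivial for constant maps. By Bethuel's theorem \cite{Bethuel}, $u\in C^{2,\gamma}_\loc$ for every $\gamma<1$. Hence $\Delta u$ is locally Lipschitz and $u\in W^{3,p}_\loc$ for all $p<\infty$. Locally $|\Delta u|\le C|\nabla u|$, so the zeros of $\nabla u$ are isolated \cite{HW}.

Fix $r<1$. For small $\ep>0$, the immersion
\[
U(x)=(u(x),\ep x)\in\RR^5
\]
therefore has energy at most $A$ on $\bB_r$. Put $e=e(U)$, $j=|U_{x^1}\wedge U_{x^2}|$ and $T=\frac12\Delta U$. Then
\begin{equation}\label{eq:T}
0<j\le e,\qquad|T|\le j,\qquad T\perp U_{x^1},U_{x^2}.
\end{equation}

We use Bol's inequality \cite{Bol}, \cite[\S2.2]{BZ}: a Riemannian disk with Gauss curvature at most $1$, area $\mathsf A$ and boundary length $\ell$ satisfies
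\begin{equation}\label{eq:bol}
\ell^2\ge\mathsf A(4\pi-\mathsf A).
\end{equation}

\begin{lemm}\label{lem:bol}
Every open set $\Omega\Subset\bB_r$ with $C^2$ boundary satisfies \eqref{eq:bol}, both in the metric induced by $U$ and in the metric $e\,|dx|^2$.
\end{lemm}

\begin{proof}
Let $K$ be the curvature of the induced metric, and let $\perp$ denote the normal component. The Gauss equation gives
\[
Kj^2=U^\perp_{x^1x^1}\cdot U^\perp_{x^2x^2}-|U^\perp_{x^1x^2}|^2\le|T|^2\le j^2.
\]
For the second metric, note that $e=2|U_z|^2$, $U_{z\bar z}=T/2$ and $U_z\cdot U_{z\bar z}=0$. Consequently
\[
\partial_{\bar z}|U_z|^2=U_z\cdot U_{\bar z\bar z},\qquad\partial_z\partial_{\bar z}|U_z|^2=|U_{zz}|^2-|U_{z\bar z}|^2.
\]
The Cauchy--Schwarz inequality now gives $\Delta\log e\ge-2|T|^2/e\ge-2e$. So both metrics have curvature at most $1$. Mollifying $U$, respectively $\log e$, approximates them uniformly by smooth metrics of curvature at most $1+o(1)$. Thus \eqref{eq:bol} holds for disks.

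In general, the outermost boundary curves of $\Omega$ bound disjoint disks that cover $\Omega$ and have total area at most $2\pi$. We conclude because $\sqrt{\mathsf A(4\pi-\mathsf A)}$ is increasing and subadditive on $[0,2\pi]$.
\end{proof}

\begin{coro}\label{cor:eigen}
There is a universal constant $C$ such that, for all $\rho\in W^{1,2}_0(\bB)$,
\begin{equation}\label{eq:eigen}
\lambda(A)\int e(u)\rho^2\le\|\nabla\rho\|^2,\qquad\int e(u)|\rho|^3\le C\|\nabla\rho\|^3.
\end{equation}
The same holds for $U$ on $\bB_r$. Moreover, a solution of \eqref{eq:H} on $\RR^2$ with energy at most $2\pi$ is constant.
\end{coro}

\begin{proof}
Let $\rho\in C_c^\infty(\bB_r)$. Rearrange $|\rho|$ from $(\bB_r,e\,|dx|^2)$ to a radially decreasing function on the spherical cap of area $A$. This preserves $L^p$ norms. By Lemma~\ref{lem:bol} and the coarea formula, it does not increase the Dirichlet integral; this is the P\'olya--Szeg\H o argument, as in \cite{Bandle,BdC}. The Dirichlet integral is conformally invariant, so the Poincar\'e and Sobolev inequalities on the cap give \eqref{eq:eigen} for $U$. Since $e(u)\le e$ and $r$ is arbitrary, we get \eqref{eq:eigen} for $u$ by density.

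For an entire solution, scaling gives $2\int_{\RR^2}e(u)\rho^2\le\int_{\RR^2}|\nabla\rho|^2$ for all compactly supported $\rho$. Logarithmic cut-off functions then force $e(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(a)]
\noindent\textbf{Step 1: An auxiliary function.}
Consider the trace-free quadratic form
\[
S(\xi)=|dU(\xi)|^2/e-|\xi|^2,\qquad\xi\in\RR^2.
\]
It satisfies $|S(\xi)|\le|\xi|^2$. We solve
\begin{equation}\label{eq:psi}
\Delta\psi=j^2/e+S(\nabla\psi)\ \text{ in }\bB_r,\qquad\psi=0\ \text{ on }\partial\bB_r.
\end{equation}
By Corollary~\ref{cor:eigen}, the first eigenvalue of $-\Delta$ with weight $e$ is at least $2$. Hence $\Delta\zeta+e\zeta=0$ has a solution $\zeta\ge1$ with boundary value $1$. The function $\underline\psi=-\log\zeta\le0$ satisfies $\Delta\underline\psi=e+|\nabla\underline\psi|^2$, so it is a subsolution of \eqref{eq:psi}. The constant $0$ is a supersolution. For equations with quadratic growth in the gradient, a solution exists between an ordered subsolution and supersolution \cite{AC}. We thus obtain $\psi\in C^2(\overline{\bB_r})$.

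At every critical point $\Delta\psi>0$. It follows that $\psi<0$ in $\bB_r$, and that the critical set has measure zero.

\medskip\noindent\textbf{Step 2: A lower bound for every map with the boundary values of $U$.}
Put $q=\exp\psi$, $\kappa=1-q$ and $N=T+dU(\nabla\psi)$. By \eqref{eq:T} and \eqref{eq:psi},
\begin{equation}\label{eq:q}
-\Delta\kappa=\Delta q=q\,\frac{j^2+|dU(\nabla\psi)|^2}e\ge q\,\frac{|N|^2}e.
\end{equation}
Given $\phi\in C_c^\infty(\bB_r;\RR^5)$, write $\phi=\kappa\chi$. Integration by parts over $\bB_r$ gives
\begin{align*}
-\int\langle\nabla U,\nabla\phi\rangle&=\int2\kappa\,\chi\cdot T,\\
\frac12\int|\nabla\phi|^2&=\frac12\int\kappa^2|\nabla\chi|^2+\kappa|\chi|^2\Delta q,\\
\frac12\int\kappa^2|\nabla\chi|^2&\ge\int\kappa^2\langle\nabla\chi,\nabla U\rangle-\kappa^2e
=\int2\kappa q\,\chi\cdot dU(\nabla\psi)-2\kappa^2\chi\cdot T-\kappa^2e.
\end{align*}
We combine these with \eqref{eq:q}, and then use $2\chi\cdot N+|N|^2|\chi|^2/(2e)\ge-2e$ and $\kappa+q=1$:
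\begin{equation}\label{eq:inversion}
\int_{\bB_r}e(U-\phi)\ge\int_{\bB_r}(1-\kappa^2)e+\kappa q\Big(2\chi\cdot N+\frac{|N|^2|\chi|^2}{2e}\Big)\ge\int_{\bB_r}q^2e.
\end{equation}

\medskip\noindent\textbf{Step 3: The level sets of $\psi$.}
Let $t_0=\min\psi$. For $t\in[t_0,0]$ put $\Omega_t=\{\psi<t\}$ and
\[
\mu(t)=\frac1{4\pi}\int_{\Omega_t}e,\qquad\alpha(t)=\frac1{4\pi}\int_{\Omega_t}j,\qquad m(t)=\frac1{4\pi}\int_{\Omega_t}\Delta\psi.
\]
Since the critical set is null, these functions are absolutely continuous, vanish at $t_0$, and can be differentiated by the coarea formula. We have $\mu\le\frac12$, and $\beta=\mu-\alpha$ is nonnegative and nondecreasing.

At a regular value $t$, abbreviate $\frac1{4\pi}\int_{\partial\Omega_t}$ by $\oint$, and let $\mathbf n$ and $\mathbf t$ be the unit normal and tangent. For a.e.\ $t$,
\[
m=\oint|\nabla\psi|,\qquad\mu'=\oint\frac e{|\nabla\psi|}>0,\qquad m'\le\alpha'+\oint S(\mathbf n)|\nabla\psi|,
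\]
where the last inequality uses $j^2/e\le j$. Note that $|dU(\mathbf t)|^2=e\,(1-S(\mathbf n))$. Lemma~\ref{lem:bol} for the two metrics, followed by the Cauchy--Schwarz inequality, gives
\[
\mu(1-\mu)\le\mu'm,\qquad\alpha(1-\mu)\le\alpha(1-\alpha)\le\mu'\Big(m-\oint S(\mathbf n)|\nabla\psi|\Big).
\]
Set $P=\mu(1-\mu)/\mu'$, so that $dt=\frac P{\mu(1-\mu)}\,d\mu$. The preceding inequalities become
\begin{equation}\label{eq:ode}
0<P\le m,\qquad m'\le\alpha'+(m-P)+\frac{P\beta}\mu.
\end{equation}

Let $G(t)=\int_{t_0}^t(m-P)\,dt$. We claim that
\begin{equation}\label{eq:claim}
m-\mu\le G\le\tfrac9{25}\mu^2\quad\text{on }[t_0,0].
\end{equation}
From \eqref{eq:ode} we have $m'\le\mu'+m$, so $m\le\exp(t-t_0)\,\mu$. In particular $m\le\frac65\mu$ near $t_0$. Suppose this bound holds on $[t_0,t]$. Then
\[
\int_{t_0}^t\frac P\mu\,dt=\int_{t_0}^t\frac{P^2}{\mu^2(1-\mu)}\,d\mu\le\frac{36}{25}\log2<1.
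\]
Integrating \eqref{eq:ode} and using the monotonicity of $\beta$, we get $m\le\alpha+G+\beta=\mu+G$ at $t$. Since $P(m-P)\le m^2/4$,
\[
G(t)=\int_{t_0}^t\frac{P(m-P)}{\mu(1-\mu)}\,d\mu\le\frac9{25}\int_{t_0}^t\frac\mu{1-\mu}\,d\mu\le\frac9{25}\mu(t)^2.
\]
Thus $m(t)\le\frac{59}{50}\mu(t)<\frac65\mu(t)$, and \eqref{eq:claim} follows by continuity.

\medskip\noindent\textbf{Step 4: Conclusion.}
Integrals in this step are over $[t_0,0]$. Let $\bar\mu=\mu(0)\le\frac12$. By \eqref{eq:claim}, $(1-2\mu)P\le(1-2\mu)(\mu+\mu^2)\le\mu$. Therefore
\begin{align*}
\int\frac{G\,d\mu}{(1-\mu)^2}&=\int\Big(\frac1{1-\bar\mu}-\frac1{1-\mu}\Big)\,dG\\
&\le\int\frac{1-2\mu}{1-\mu}\cdot\frac{P(m-P)}{\mu(1-\mu)}\,d\mu\le\int\frac{m-P}{(1-\mu)^2}\,d\mu.
\end{align*}
As $\mu-P\ge(m-P)-G$, we conclude that
\begin{equation}\label{eq:sign}
\int\frac{\mu-P}{(1-\mu)^2}\,d\mu\ge0.
\end{equation}
Now let $y=t+\log\frac{1-\mu}{1-\bar\mu}$. Then $y(0)=0$ and $dy=\frac{P-\mu}{\mu(1-\mu)}\,d\mu$. Using $\exp(2y)\ge1+2y$ and integrating by parts, we find
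\begin{align*}
\frac1{4\pi}\int_{\bB_r}q^2e&=\int\exp(2t)\,d\mu\ge(1-\bar\mu)^2\int(1+2y)\,d\Big(\frac\mu{1-\mu}\Big)\\
&=\bar\mu(1-\bar\mu)+2(1-\bar\mu)^2\int\frac{\mu-P}{(1-\mu)^2}\,d\mu\ge\bar\mu(1-\bar\mu).
\end{align*}
By \eqref{eq:inversion} and density, the harmonic extension of $U|_{\partial\bB_r}$ has energy at least $4\pi\bar\mu(1-\bar\mu)$, where $4\pi\bar\mu=\int_{\bB_r}e$. Let $\ep\to0$ and then $r\to1$. Since $u(r\,\cdot)\to u$ in $W^{1,2}(\bB)$, we obtain \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
Assume first that $H$ is Lipschitz. By Lemma~\ref{lem:lsc}, $E$ has a minimizer $v$ on $\cM$. Let $s$ be the multiplier from Lemma~\ref{lem:multiplier}. If $s>0$, then $D(v)=2\pi$, and $v$ solves \eqref{eq:H} for the function $H/(1+s)$. Part (a), with $\Lambda_0=(1+s)^{-1}$, gives
\[
D(h)\ge2\pi\Big(1-\frac1{2(1+s)^2}\Big)>\pi,
\]
a contradiction. So $s=0$, and part (a) gives $D(v)\le\cA(D(h))$.

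If $H$ is only continuous, apply this to its mollifications. By Lemma~\ref{lem:epsreg}, a subsequence of the resulting solutions converges weakly in $W^{1,2}(\bB)$, and strongly in $W^{1,2}_\loc$ away from finitely many points. The limit obeys the energy bound and solves \eqref{eq:H} away from those points. Points have zero capacity, so it is a weak solution on $\bB$.
\end{proof}

\section{Convexity of the $H$-energy}\label{sec:convex}

\begin{lemm}\label{lem:pointwise}
Let $u,v\in W^{1,2}$, $w=v-u$, $\rho=|w|$ and $b>0$. Then, almost everywhere,
\begin{multline*}
|\nabla w|^2+2\big(H(v)J(v)-H(u)J(u)\big)\cdot w\\
\ge(1-b)|\nabla w|^2+b|\nabla\rho|^2-(b^{-1}+L)\big(e(u)+e(v)\big)\rho^2+\frac1{4b}\rho^2|\nabla w|^2.
\end{multline*}
\end{lemm}

\begin{proof}
We may assume $w\ne0$ at the point considered. Write
\begin{align*}
2\big(H(v)J(v)-H(u)J(u)\big)={}&(H(v)-H(u))(J(v)+J(u))\\
&+(H(v)+H(u))(J(v)-J(u)).
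\end{align*}
The first term, paired with $w$, is at most $L(e(u)+e(v))\rho^2$ in absolute value. With $p=(u+v)/2$ we have $J(v)-J(u)=p_{x^1}\times w_{x^2}+w_{x^1}\times p_{x^2}$. Only the part $\nabla w^\perp$ of $\nabla w$ orthogonal to $w$ contributes to the inner product with $w$. So the second term, paired with $w$, is at most
\[
2\rho|\nabla p||\nabla w^\perp|\le b|\nabla w^\perp|^2+b^{-1}\rho^2|\nabla p|^2
\]
in absolute value. Finally, $|\nabla w^\perp|^2=|\nabla w|^2-|\nabla\rho|^2$ and $|\nabla p|^2=e(u)+e(v)-\frac14|\nabla w|^2$.
\end{proof}

We will apply this to maps $u$ that satisfy, for all $\rho\in W^{1,2}_0(\bB)$,
\begin{align}
\int e(u)\rho^2&\le\theta\big(\|\nabla\rho\|^2+K\|\rho\|^2\big),\label{eq:P2}\\
\int e(u)|\rho|^3&\le C_0\big(\|\nabla\rho\|^2+K\|\rho\|^2\big)^{3/2}.\label{eq:P3}
\end{align}
By Corollary~\ref{cor:eigen}, solutions with $D(u)\le A\le2\pi$ do so with $\theta=1/\lambda(A)$ and $K=0$. Under \eqref{eq:P2}, $E'(u)$ is a bounded functional on $W^{1,2}_0$. If in addition $\tau(u)\in L^2$, then by density
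\[
E'(u)w=-\int\tau(u)\cdot w\quad\text{for all }w\in W^{1,2}_0.
\]

Let $b(\theta)=L\theta+\sqrt{L^2\theta^2+2\theta}$, the positive solution of $2\theta(b^{-1}+L)=b$. It is continuous and increasing, with $b(0^+)=0$ and $b(1/\lambda_*)=1$. Suppose $u$ and $v$ both satisfy \eqref{eq:P2}, and $w=v-u\in W^{1,2}_0$. Integrating Lemma~\ref{lem:pointwise} with $b=b(\theta)$ gives
\begin{equation}\label{eq:monotone}
\big(E'(v)-E'(u)\big)w\ge(1-b)\|\nabla w\|^2-bK\|w\|^2+\frac1{4b}\int|w|^2|\nabla w|^2.
\end{equation}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:unique}]
Use \eqref{eq:monotone} with $\theta=1/\lambda_*$, $b=1$ and $K=0$. The left side vanishes, so $|w||\nabla w|=0$ almost everywhere. As $w\in W_0^{1,2}$, this gives $w=0$.
\end{proof}

In the next lemma nothing is assumed about the map $u+w$ beyond its closeness to $u$.

\begin{lemm}\label{lem:local}
Suppose $u$ satisfies \eqref{eq:P2} and \eqref{eq:P3}, and let $\sigma<1-b(\theta)$. There are $\delta,C>0$, depending only on $\sigma,\theta,C_0,L$, such that
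\[
E(u+w)-E(u)\ge E'(u)w+\sigma D(w)-CK\|w\|^2
\]
for all $w\in W^{1,2}_0$ with $D(w)+K\|w\|^2\le\delta$.
\end{lemm}

\begin{proof}
Let $b=b(\theta)$, $X=D(w)+K\|w\|^2$, $M\in(0,1)$ and $z=T_Mw$. For $s\in[0,1]$, Young's inequality and $|z|\le M$ give
\[
e(u+sz)|z|^2\le(1+M)\,e(u)|z|^2+2M\,e(z).
\]
Apply Lemma~\ref{lem:pointwise} to $u$ and $u+sz$, and use \eqref{eq:P2}. With $C_1=C_1(\theta,L)$ we get
\[
\big(E'(u+sz)-E'(u)\big)z\ge s\big[(1-b-C_1M)\|\nabla z\|^2-2bK\|w\|^2\big].
\]
Integration in $s$ yields
\begin{equation}\label{eq:bounded}
E(u+z)-E(u)-E'(u)z\ge(1-b-C_1M)D(z)-bK\|w\|^2.
\end{equation}
On the other hand,
\begin{multline}\label{eq:rest}
E(u+w)-E(u+z)-E'(u)(w-z)\\
=D(w)-D(z)+V_H(u+w,u+z)-2\int H(u)J(u)\cdot(w-z).
\end{multline}
Since $|w-z|\le|w|^3/M^2$, the last integral is bounded by $C_MX^{3/2}$, thanks to \eqref{eq:P3}. By \eqref{eq:iso} and \eqref{eq:P2},
\[
|V_H(u+w,u+z)|\le C\Big(M^{-2}\int e(u)|w|^2+D(w)\Big)^{3/2}\le C_MX^{3/2}.
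\]
Adding \eqref{eq:bounded} and \eqref{eq:rest}, and using $D(z)\le D(w)$, we obtain
\[
E(u+w)-E(u)-E'(u)w\ge(1-b-C_1M)D(w)-bK\|w\|^2-C_MX^{3/2}.
\]
Choose $M$ with $1-b-C_1M>\sigma$, and then choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of \eqref{eq:convex} in Theorem~\ref{thm:convex}]
Take $u_0=u$ and $\theta=1/\lambda(A)$, so that $b(\theta)<1$. Fix $\sigma\in(0,\frac12]$ with $\sigma<1-b(\theta)$, and let $\delta$ be given by Lemma~\ref{lem:local}, with $K=0$. On the set $\{v\in u+W^{1,2}_0:D(v)\le A_*\}$ consider
\[
F(v)=E(v)-\sigma\min\{D(v-u),\delta\}.
\]
If $v_k\rightharpoonup v$, then $D(v_k-u)=D(v-u)+D(v_k-v)+o(1)$. So $F$ is weakly lower semicontinuous by Lemma~\ref{lem:lsc}, and it has a minimizer $v$.

Suppose $F(v)<F(u)$, and put $w=v-u$. Lemma~\ref{lem:local} forces $D(w)>\delta$. Hence $v$ is a local minimizer of $E$ under the constraint $D\le A_*$. By Lemma~\ref{lem:multiplier}, it solves \eqref{eq:H} for $H/(1+s)$, where $s\ge0$ and $s>0$ only if $D(v)=A_*$. Thus both $u$ and $v$ satisfy \eqref{eq:P2} with $\theta=1/\lambda_*$ and $K=0$. Moreover,
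\[
\big(E'(v)-E'(u)\big)w=-s\int\langle\nabla v,\nabla w\rangle=-s\big(D(v)-D(u)+D(w)\big)\le0.
\]
Now \eqref{eq:monotone} gives $w=0$, a contradiction.

Therefore $F\ge F(u)$ everywhere. When $D(v)\le A$ we have $D(v-u)\le4A$, so \eqref{eq:convex} holds with $c=\frac\sigma2\min\{1,\delta/(4A)\}$. For the assertion about small $A$, fix $A_0$ with $b(1/\lambda(A_0))<\frac12$, and take $\sigma=\frac12$ with the corresponding $\delta$. Then $c=\frac14$ works for $A\le\min\{A_0,\delta/4\}$.
\end{proof}

\section{Maps with square-integrable tension}\label{sec:tension}

The following proposition extends Corollary~\ref{cor:eigen} to time slices of the flow. The constant $\theta$ depends only on the energy of the boundary data.

\begin{prop}\label{prop:slice}
Let $0<a\le\pi$ and $\theta>1/\lambda(\cA(a))$. There are constants $C_0,C_1$, depending only on $a,\theta,L$, with the following property. If $D(v)\le2\pi$, $D(h_v)\le a$ and $\tau(v)\in L^2(\bB)$, then $v$ satisfies \eqref{eq:P2} and \eqref{eq:P3} with $K=C_1\|\tau(v)\|^2$.
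\end{prop}

\begin{proof}
\noindent\textbf{Step 1: A rough estimate.}
Let $m\ge\|\tau(v)\|$, and put $r(x)=\frac14\min\{1-|x|,1/m\}$, with $1/0=\infty$. As $r$ is $\frac14$-Lipschitz, we can cover $\bB$ by disks $B_i=\bB_{r_i}(x_i)$, $r_i=r(x_i)$, whose doubles $2B_i\subset\bB$ have bounded overlap. By Lemma~\ref{lem:interior}, rescaled, and the Sobolev inequality,
\begin{equation}\label{eq:sum}
\sum_ir_i\|e(v)\|_{L^2(B_i)}\le C\sum_i\int_{2B_i}|\nabla v|^2+r_i^2|\tau(v)|^2\le C.
\end{equation}
Hence, for $p=2,3$ and $\rho\in W_0^{1,2}(\bB)$,
\begin{equation}\label{eq:rough}
\int e(v)|\rho|^p\le C\sup_i\Big(r_i^{-2}\int_{B_i}|\rho|^{2p}\Big)^{1/2}\le C\big(\|\nabla\rho\|^2+m^2\|\rho\|^2\big)^{p/2}.
\end{equation}
The second inequality follows from the Sobolev inequality on $B_i$ and Hardy's inequality
\begin{equation}\label{eq:hardy}
\|\rho/(1-|x|)\|\le2\|\nabla\rho\|.
\end{equation}
This proves \eqref{eq:P3} for any $C_1\ge1$. Since the series in \eqref{eq:sum} converges, Rellich's theorem also shows that $\rho\mapsto\int e(v)\rho^2$ is weakly sequentially continuous on $W_0^{1,2}$.

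\medskip\noindent\textbf{Step 2: The constant $\theta$.}
Suppose \eqref{eq:P2} fails for every choice of $C_1$. Then there are $H_k\in\cH(1,L)$ and maps $v_k$ as in the statement such that, with $m_k=k\|\tau(v_k)\|$,
\[
\sup\Big\{\int e(v_k)\rho^2:\ \rho\in W_0^{1,2},\ \|\nabla\rho\|^2+m_k^2\|\rho\|^2=1\Big\}>\theta.
\]
By Step 1 the supremum is attained at some $\rho_k\ge0$. Its Euler--Lagrange equation gives
\begin{equation}\label{eq:subsol}
-\Delta\rho_k+m_k^2\rho_k\le\theta^{-1}e(v_k)\rho_k.
\end{equation}
By \eqref{eq:rough} there are points $x_k$ such that, with $r_k=\frac14\min\{1-|x_k|,1/m_k\}$,
\begin{equation}\label{eq:nonvanish}
r_k^{-2}\int_{\bB_{r_k}(x_k)}\rho_k^4\ge c>0.
\end{equation}
After passing to a subsequence, one of two cases occurs.

Suppose first that $m_k(1-|x_k|)\to\infty$. Compose $v_k$ and $\rho_k$ with $y\mapsto x_k+y/m_k$. The new domains exhaust $\RR^2$, and the new tensions have norm at most $1/k$. By Lemma~\ref{lem:interior} and Remark~\ref{rmk:compact}, the new maps subconverge in $W^{1,4}_\loc$, modulo constants, to an entire solution of energy at most $2\pi$. This solution is constant by Corollary~\ref{cor:eigen}. The rescaled $\rho_k$ subconverge weakly to some $\rho\ge0$ in $W^{1,2}(\RR^2)$. We have $\rho\ne0$ by \eqref{eq:nonvanish}, and $-\Delta\rho+\rho\le0$ by \eqref{eq:subsol}. This is impossible.

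Suppose next that $m_k(1-|x_k|)$ is bounded, so that $r_k$ is comparable to $1-|x_k|$. Compose $v_k$ and $\rho_k$ with the M\"obius maps $y\mapsto(y+x_k)/(1+\bar x_ky)$ of $\bB$. This preserves $D(v_k)$, $D(h_{v_k})$ and $\|\nabla\rho_k\|$. On each compact set, the new tensions have $L^2$ norm at most $C(1-|x_k|)m_k/k\to0$. Modulo constants, the new maps subconverge weakly in $W^{1,2}(\bB)$, and in $W^{1,4}_\loc$, to a solution $v$ for some function in $\cH(1,L)$. By lower semicontinuity, $D(v)\le2\pi$ and $D(h_v)\le a$. Theorem~\ref{thm:exist}(a) therefore gives $D(v)\le\cA(a)$.

The new $\rho_k$ subconverge weakly to some $\rho\ge0$ in $W^{1,2}_0(\bB)$. The preimages of the disks $\bB_{r_k}(x_k)$ lie in a fixed compact set, so $\rho\ne0$ by \eqref{eq:nonvanish}. By \eqref{eq:subsol}, $-\Delta\rho\le\theta^{-1}e(v)\rho$. Testing with $\rho$ and using \eqref{eq:eigen}, we get $\theta\lambda(\cA(a))\le1$, contrary to the choice of $\theta$.
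\end{proof}

\section{Weak solutions to the $H$-surface flow}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
We may assume $a>0$. Since $\cA(a)<A_*$, we can fix $\theta$ with $1/\lambda(\cA(a))<\theta<1/\lambda_*$. Then $b(\theta)<1$. Let $v,\tilde v\in\cM$ have tension in $L^2$, and put $w=\tilde v-v$. Proposition~\ref{prop:slice} and \eqref{eq:monotone} give
\begin{equation}\label{eq:key}
c\|\nabla w\|^2\le-\int\big(\tau(\tilde v)-\tau(v)\big)\cdot w+C\big(\|\tau(v)\|^2+\|\tau(\tilde v)\|^2\big)\|w\|^2.
\end{equation}

\medskip\noindent\textbf{Step 1: Contraction and uniqueness.}
Let $u,\tilde u$ be weak solutions, with possibly different initial maps, whose slices lie in $\cM$ for a.e.\ $t$. For a.e.\ $t$ we have $\tau(u(t))=u_t(t)\in L^2$, and likewise for $\tilde u$. The function $t\mapsto\|\tilde u(t)-u(t)\|^2$ is locally absolutely continuous. So \eqref{eq:key}, Poincar\'e's inequality and Gronwall's inequality give, for $t\ge s\ge0$,
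\begin{equation}\label{eq:contract}
\|\tilde u(t)-u(t)\|\le\exp\Big(-c(t-s)+C\int_s^t\|u_t\|^2+\|\tilde u_t\|^2\Big)\|\tilde u(s)-u(s)\|.
\end{equation}
In particular, uniqueness holds.

\medskip\noindent\textbf{Step 2: Existence.}
Let $v\in\cM$ with $D(v)=2\pi$. By \eqref{eq:iso} and $D(u_0)\le3\pi/5$,
\[
E(v)-E(u_0)\ge\pi\Big(\frac75-\frac13\Big(\frac{13}5\Big)^{3/2}\Big)>0,
\]
because $(21/5)^2=17.64>17.576=(13/5)^3$. From now on, we use the bound on $D(u_0)$ only through
\begin{equation}\label{eq:well}
u_0\in\cM,\qquad E(u_0)<E(v)\ \text{ for all }v\in\cM\text{ with }D(v)=2\pi.
\end{equation}

Given $\eta>0$, let $u^0=u_0$, and let $u^k$ minimize $E(v)+\frac1{2\eta}\|v-u^{k-1}\|^2$ on $\cM$. A minimizer exists by Lemma~\ref{lem:lsc}. Inductively $E(u^k)\le E(u_0)$, so $D(u^k)<2\pi$ by \eqref{eq:well}. Hence
\[
\tau(u^k)=\frac{u^k-u^{k-1}}\eta,\qquad E(u^k)+\frac\eta2\|\tau(u^k)\|^2\le E(u^{k-1}).
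\]
Let $\bar u^\eta(t)=u^k$ on $((k-1)\eta,k\eta]$, and let $\hat u^\eta$ be the piecewise linear interpolation. By \eqref{eq:iso}, the oscillation of $E$ on $\cM$ is bounded by a universal constant. Thus $\hat u^\eta_t=\tau(\bar u^\eta)$ is bounded in $L^2(\bB\times(0,\infty))$.

The set $\cM$ is convex and compact in $L^2$. By the Arzel\`a--Ascoli theorem, along a sequence $\eta\to0$, both $\hat u^\eta$ and $\bar u^\eta$ converge in $L^2(\bB)$, locally uniformly in $t$, to a map $u:[0,\infty)\to\cM$. Apply \eqref{eq:key} to $\bar u^\eta(t)$ and $\bar u^{\eta'}(t)$, and integrate over $(0,T)$. The right side tends to zero, so $\nabla\bar u^\eta\to\nabla u$ in $L^2(\bB\times(0,T))$. Hence $u$ is a weak solution.

By lower semicontinuity,
\begin{equation}\label{eq:energy}
E(u(t))+\frac12\int_s^t\|u_t\|^2\le E(u(s))
\end{equation}
holds for $s=0$ and all $t\ge0$. In particular each $u(s)$ satisfies \eqref{eq:well}. Restarting the construction from $u(s)$ and using uniqueness, we get \eqref{eq:energy} for all $t\ge s\ge0$. We also have $\int_0^\infty\|u_t\|^2\le C$.

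\medskip\noindent\textbf{Step 3: Regularity.}
Apply \eqref{eq:contract} to $u$ and $u(\cdot+\eta)$, divide by $\eta$, and let $\eta\to0$. For all $s<t$ in a set $I\subset(0,\infty)$ of full measure, we get
\begin{equation}\label{eq:speed}
\|u_t(t)\|\le C\|u_t(s)\|,\qquad\text{and hence}\qquad\|\tau(u(t))\|^2=\|u_t(t)\|^2\le C/t.
\end{equation}
Fix $t_1>0$. For $s,t\in I\cap[t_1,\infty)$, Lemma~\ref{lem:sup} and \eqref{eq:key} give
\begin{equation}\label{eq:upgrade}
\|u(s)-u(t)\|_{L^\infty}^4\le C_{t_1}\|\nabla u(s)-\nabla u(t)\|^2\le C_{t_1}'\|u(s)-u(t)\|.
\end{equation}
Moreover, $u(t)-h$ is continuous on $\overline\bB$ and vanishes on $\partial\bB$ for $t\in I$. Since $u$ is continuous into $L^2$, it follows that $t\mapsto u(t)-h$ is continuous from $(0,\infty)$ into $W_0^{1,2}\cap C^0(\overline\bB)$. As $t\to0$ we have $u(t)\rightharpoonup u_0$ and $E(u(t))\le E(u_0)$. So $u(t)\to u_0$ in $W^{1,2}$ by Lemma~\ref{lem:lsc}.

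By \eqref{eq:speed} and Lemma~\ref{lem:interior}, $u(t)$ is bounded in $W^{2,2}_\loc(\bB)$ for $t\ge t_1$. Hence the right side of the flow equation is bounded in $L^p_\loc(\bB)$ for every $p<\infty$, uniformly in $t\ge t_1$. Interior parabolic $L^p$ and Schauder estimates give $u\in C^{2+\gamma,1+\gamma/2}_\loc$, with bounds that are uniform as $t\to\infty$. This proves (a).

\medskip\noindent\textbf{Step 4: Convergence.}
Theorems~\ref{thm:exist} and~\ref{thm:unique} provide the solution $v$, with $D(v)\le\cA(D(h))\le2D(h)$. It is a stationary weak solution in $\cM$, so \eqref{eq:contract} gives $\|u(t)-v\|\le C\exp(-ct)$. The estimate \eqref{eq:upgrade} holds with $v$ in place of $u(s)$, for the same reasons. This gives exponential convergence in $W^{1,2}\cap L^\infty$, after decreasing $c$. The interior bounds give convergence in $C^2_\loc$. This proves (c).

\medskip\noindent\textbf{Step 5: Convexity along the flow.}
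Fix $s\ge0$. For $t\ge s$ put $w=u(s)-u(t)$ and $\cE=E(u(s))-E(u(t))$. If $t\in I$, then \eqref{eq:speed} and \eqref{eq:energy} give
\[
\|u_t(t)\|\,\|w\|\le\int_s^t\|u_t(t)\|\,\|u_t(t')\|\,dt'\le C\cE.
\]
Therefore $|E'(u(t))w|\le C\cE$. The constant $K=C_1\|u_t(t)\|^2$ of Proposition~\ref{prop:slice} satisfies $K\|w\|^2\le C\cE^2\le C\cE$. Lemma~\ref{lem:local} at $u(t)$, with some $\sigma>0$, now provides $\delta$ and $C_2$ such that
\[
D(w)+C_2\cE\le\delta\quad\Longrightarrow\quad D(w)\le C_2\cE.
\]
Both $D(w)$ and $\cE$ are continuous in $t$ and vanish at $t=s$, and $\cE$ is nondecreasing. As long as $C_2\cE\le\delta/4$, the quantity $D(w)$ cannot enter the interval $(\delta/4,3\delta/4)$. So $D(w)\le C_2\cE$ for all such $t$. For the remaining $t$ we have $D(w)\le8\pi\le32\pi C_2\cE/\delta$. This proves (b).
\end{proof}

\section{Optimality of the thresholds}\label{sec:sharp}

For $\vartheta\in(0,\pi)$ and $k=\tan(\vartheta/2)$, the map
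\[
\omega_\vartheta(x)=\frac{(2kx,\ k^2|x|^2-1)}{1+k^2|x|^2}
\]
parametrizes conformally a cap of angle $\vartheta$ in the unit sphere. It satisfies $J(\omega_\vartheta)=-e(\omega_\vartheta)\omega_\vartheta$ and $\Delta\omega_\vartheta=2J(\omega_\vartheta)$. Its energy is $2\pi(1-\cos\vartheta)$. Its harmonic extension is $(x\sin\vartheta,-\cos\vartheta)$, of energy $\pi\sin^2\vartheta$. Thus equality holds in \eqref{eq:gap}. We write $\omega$ for the cap with $D(\omega)=A_*$, so that $D(h_\omega)=a_*$.

\begin{rmk}\label{rmk:numbers}
If $D(\omega_\vartheta)=A\le2\pi$ and $R^2=2\pi/A$, then $R\omega_\vartheta$ solves \eqref{eq:H} with $H=1/R\le1$ and has energy $2\pi$. So \eqref{eq:eigen} gives $\lambda(A)\ge4\pi/A$. Together with $a_*\ge A_*/2$, this proves \eqref{eq:explicit}.

In the other direction, the height above the boundary plane is a test function on the cap. It shows that $\lambda(A)\le(2+\cos\vartheta)/(1-\cos\vartheta)$. This is less than $8$ when $\sin^2\vartheta=3/5$. Hence $a_*<3\pi/5$ when $L\ge3$.
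\end{rmk}

\begin{proof}[Optimality of $\pi$ in Theorem~\ref{thm:exist}]
This is Heinz's non-existence argument \cite{Heinz}; see also \cite{BC}. Let $H\equiv1$ and $u_0(x)=(Rx,0)$, so that $D(u_0)=\pi R^2$. A solution $v$ is smooth up to the boundary. Integrating the equation gives $|\int_{\partial\bB}\partial_rv|=2\pi R^2$. The Hopf differential of $v$ is holomorphic, so $\int_{\partial\bB}|\partial_rv|^2$ equals the integral of the squared tangential derivative, which is $2\pi R^2$. The Cauchy--Schwarz inequality forces $R\le1$.
\end{proof}

\begin{proof}[Optimality of $A_*$ in Theorems~\ref{thm:unique} and~\ref{thm:convex}]
Let $A>A_*$. If $L=0$, take $H\equiv1$ and $\vartheta$ slightly less than $\pi/2$. Suitable vertical translates of $\omega_\vartheta$ and $\omega_{\pi-\vartheta}$ are distinct solutions with the same boundary values and with energies less than $A$.

If $L>0$, then $A_*<2\pi$ and $a_*<\pi$. Choose $R>1$ so close to $1$ that $R^2a_*<\pi$, and that $R^2A_*$ and $\cA(R^2a_*)$ are both less than $\min\{A,2\pi\}$. Take a smooth radial function $H(y)=g(|y|)$ in $\cH(1,L)$ with $g(R)=1/R$ and $g'(R)=L$. Then $u_0=R\omega$ is a solution. Let $\varphi\in W_0^{1,2}$ be a first eigenfunction, $-\Delta\varphi=\lambda_*e(\omega)\varphi$. By \eqref{eq:homotopy},
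\[
E\big((R+s\varphi)\omega\big)=\int\frac{s^2}2|\nabla\varphi|^2+e(\omega)\Big((R+s\varphi)^2-2\int_R^{R+s\varphi}g(r)r^2\,dr\Big).
\]
The second derivative at $s=0$ is $(\lambda_*-2-2LR^2)\int e(\omega)\varphi^2<0$. So $R\omega$ does not minimize $E$ on $\cM$. By the proof of Theorem~\ref{thm:exist}(b), the minimizer is a second solution, of energy at most $\cA(R^2a_*)<A$.

In both cases, adding \eqref{eq:convex} to the same inequality with the two solutions exchanged would force them to coincide. So \eqref{eq:convex} fails for every $c>0$.
\end{proof}

For the flow with $L=0$, we have $a_*=\pi$. Heinz's example shows that beyond this value there may be no solution to converge to. For $L>0$, the conclusions of Theorem~\ref{thm:flow} already fail at the value $a_*$.

\begin{prop}\label{prop:sharpflow}
Let $L>0$ and $u_0=h_\omega$, so that $D(u_0)=a_*$. Let $H(y)=g(|y|)$, where
\[
g(r)=\min\{1,\max\{0,1-L(1-r)\}\}.
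\]
Suppose $u$ is a weak solution of \eqref{eq:flow} with $D(u(t))\le2\pi$ that satisfies (a) of Theorem~\ref{thm:flow} and converges in $W^{1,2}$ and $C^2_\loc$ to a solution $v$ of \eqref{eq:H}. Then $\|u(t)-v\|$ does not decay exponentially. Moreover, there is no $c>0$ for which (b) holds for all $t\ge s\ge1$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:exist}(a) we have $D(v)\le A_*$, so $v=\omega$ by Theorem~\ref{thm:unique}. Proposition~\ref{prop:slice} applies to almost every slice, with any $\theta>1/\lambda_*$ and with $K(t)=C_1\|u_t(t)\|^2$. Note that $K$ is integrable on $(0,\infty)$.

We first show that $|u|\le1$. Put $\rho=(|u|-1)_+$ and test the equation with $\rho u/|u|$. Let $\nabla u^\perp$ be the part of $\nabla u$ orthogonal to $u$. Since $2|J(u)\cdot u|\le|u||\nabla u^\perp|^2$, we get
\[
\frac12\frac d{dt}\|\rho\|^2+\|\nabla\rho\|^2\le\int\rho\Big(1-\frac1{|u|}\Big)|\nabla u^\perp|^2\le2\int e(u)\rho^2\le\|\nabla\rho\|^2+K\|\rho\|^2.
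\]
The last step is \eqref{eq:P2} with $\theta=\frac12>1/\lambda_*$. As $\rho(0)=0$, it follows that $\rho=0$.

The function $f=\frac12(1-|u|^2)\ge0$ satisfies
\[
f_t-\Delta f\ge2e(u)\big(1-|u|g(|u|)\big)\ge0.
\]
It is initially positive in $\bB$, so it stays positive by the strong maximum principle. On compact subsets of $\bB$, the middle expression equals $(\lambda_*+o(1))e(\omega)f$ as $t\to\infty$. For $r<1$, let $\varphi_r>0$ be a first Dirichlet eigenfunction on $\bB_r$, with $-\Delta\varphi_r=\lambda_re(\omega)\varphi_r$. Then $\lambda_r\to\lambda_*$ as $r\to1$. Given $\ep>0$, we can therefore choose $r$ so that, for all large $t$,
\[
\frac d{dt}\int_{\bB_r}f\varphi_r\ge-\ep\int_{\bB_r}f\varphi_r.
\]
The boundary term in the integration by parts has the favorable sign because $f\ge0$. Since $f\le|u-\omega|$ and $\ep$ is arbitrary, the decay is not exponential.

Now suppose (b) holds for $t\ge s\ge1$. Letting $t\to\infty$, we get $2cD(w)\le E(u(s))-E(\omega)$, where $w=\omega-u(s)$. Choose $\theta>1/\lambda_*$ with $1-b(\theta)>-c$, and apply Lemma~\ref{lem:local} at $u(s)$ with $\sigma=-c$. For large $s$ we have $D(w)\le\delta/2$. If also $K\|w\|^2\le\delta/2$, the lemma gives
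\[
\frac12\frac d{ds}\|w\|^2=E'(u(s))w\le-cD(w)+CK\|w\|^2.
\]
If $K\|w\|^2>\delta/2$, the same inequality holds with a larger $C$. Indeed, $D(w)$ and $|E'(u(s))w|\le\|u_t\|\|w\|$ are then both bounded by a multiple of $K\|w\|^2$. Gronwall's inequality yields exponential decay, a contradiction.
\end{proof}

\appendix

\section{Interior estimates}

The first lemma is the known small-energy estimate. It rests on Rivi\`ere's conservation law \cite{Riviere}, and is proved in Steps 1 and 2 of the proof of \cite[Lemma 5.3]{CLZ}. Only the bound $|H|\le1$ is used there.

\begin{lemm}\label{lem:epsreg}
There are universal constants $\ep_0,C>0$ with the following property. If $v\in W^{1,2}(\bB_2;\RR^3)$, $\tau(v)\in L^2(\bB_2)$ and $\int_{\bB_2}|\nabla v|^2\le\ep_0$, then $v\in W^{2,2}(\bB)$ and
\begin{equation}\label{eq:W22}
\int_\bB|\nabla^2v|^2\le C\int_{\bB_2}|\nabla v|^2+|\tau(v)|^2.
\end{equation}
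\end{lemm}

\begin{rmk}\label{rmk:compact}
Suppose $H_k\in\cH(1,L)$, the gradients $\nabla v_k$ are bounded in $W^{1,2}_\loc$, and the tensions of $v_k$ with respect to $H_k$ tend to zero in $L^2_\loc$. Subtract from $v_k$ its mean $c_k$ on a fixed disk, and replace $H_k$ by $H_k(\cdot+c_k)$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $W^{1,4}_\loc$ to a solution of \eqref{eq:H} for some $H\in\cH(1,L)$.
\end{rmk}

\begin{lemm}\label{lem:interior}
The estimate \eqref{eq:W22} holds, with $C=C(L)$, whenever $\int_{\bB_2}e(v)\le2\pi$ and $\|\tau(v)\|_{L^2(\bB_2)}\le1$.
\end{lemm}

\begin{proof}
Let $s(v)$ be the largest $s\le\frac12$ such that the integral of $|\nabla v|^2$ over $\bB_{s(2-|x|)}(x)$ is at most $\ep_0$ for all $x\in\bB_2$. By Lemma~\ref{lem:epsreg} and a covering, it suffices to bound $s(v)$ from below.

Suppose $s_k=s(v_k)\to0$. Choose $x_k$ at which the integral equals $\ep_0$, and compose $v_k$ with $y\mapsto x_k+s_k(2-|x_k|)y$. The new domains exhaust $\RR^2$, and the new tensions tend to zero. For $y$ in any fixed compact set and $k$ large, the integral of the squared gradient over $\bB_{1/2}(y)$ is at most $\ep_0$. By Lemma~\ref{lem:epsreg} and Remark~\ref{rmk:compact}, we obtain an entire solution $v$ with energy at most $2\pi$ and $\int_\bB|\nabla v|^2=\ep_0$. This contradicts Corollary~\ref{cor:eigen}.
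\end{proof}

\begin{lemm}\label{lem:sup}
Let $v\in\cM$ satisfy $\|\tau(v)\|\le N$. Let $\tilde v$ be either another such map or $h_v$. Then $w=\tilde v-v$ is continuous on $\overline\bB$, vanishes on $\partial\bB$, and satisfies $\|w\|_{L^\infty}^2\le C(N,L)\|\nabla w\|$.
\end{lemm}

\begin{proof}
We may assume $N\ge1$. For $x\in\bB$ let $r=(1-|x|)/(4N)$ and $B=\bB_r(x)$. By Lemma~\ref{lem:interior}, and interior estimates for harmonic functions, $r\|\nabla^2w\|_{L^2(B)}\le C$. In particular, $w$ is continuous in $\bB$. Agmon's inequality and \eqref{eq:hardy} give
\[
|w(x)|^2\le Cr^{-1}\|w\|_{L^2(B)}\big(r^{-1}\|w\|_{L^2(B)}+r\|\nabla^2w\|_{L^2(B)}\big)\le C\Big\|\frac w{1-|\cdot|}\Big\|_{L^2(B)}.
\]
By \eqref{eq:hardy} again, the right side is at most $C\|\nabla w\|$ and tends to zero as $|x|\to1$.
\end{proof}

\end{document}
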